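\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Lemma}{\textsc{Lemma}}
\newtheorem{Prop}{\textsc{Proposition}}

\newcommand{\qed}{\hfill $\square$\bigskip}
\newcommand{\pf}{{\noindent\bf Proof.\ \ }}
\newcommand{\step}{\medskip\noindent$\bullet$\ }
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\newcommand{\e}{{\epsilon}}
\newcommand{\G}{{\Gamma}}
\newcommand{\iso}{\simeq}

\begin{document}

\title{The structure of totally inert groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is totally inert if each of its subgroups is commensurable with all its conjugates. We prove that if $G$ is totally inert and its periodic sections are locally finite, then $G''$ is the central product of an FC-group and of a (possibly empty) family of perfect minimal non-FC $p$-groups. No restriction on the rank is made. In particular, soluble totally inert groups are FC-by-metabelian. For perfect groups we obtain a necessary and sufficient condition. We also show that $G''$ cannot be replaced by $G'$, and that a totally inert metabelian $p$-group need not be FC-by-finite.
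\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}.\\
\emph{Primary 20F24, Secondary 20E07, 20E36, 20F19, 20F50}.

\section{Introduction and statement of main results}

Totally inert groups, or \emph{TIN-groups}, have been studied since the paper \cite{BKS} of Belyaev, Kuzucuo\u{g}lu and Se\c{c}kin (see \cite{DGMT}, \cite{DET}, \cite{R} and the survey \cite{DDR}). They are the groups $G$ such that\\
(TIN)\hskip2cm $\forall H\le G\ \ \forall g\in G\ \ |H:H\cap H^g|<\infty$.\\
In other words, every subgroup is \emph{inert}, that is, commensurable with its conjugates. The basic examples are the \emph{FC-groups}, whose conjugacy classes are all finite. Tarski groups are TIN as well. To exclude groups of that kind we use the condition\\
(LF)\hskip2cm \emph{every periodic section of $G$ is locally finite.}\\
It holds for all locally (soluble-by-finite) groups and for all hyper-(abelian or finite) groups.

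Two kinds of results on TIN-groups are known. A simple TIN-group is finite if it is locally finite \cite{BKS}, or just locally graded \cite{DET}. Robinson \cite{R} classified the soluble TIN-groups which are finitely generated or have finite abelian total rank. Groups of arbitrary rank have been described under stronger conditions, namely that all subgroups are normal-by-finite \cite{BLNSW} or commensurable with a normal subgroup \cite{CDR}. As far as we know, there has been no structure theorem for TIN-groups of infinite rank, even for soluble $p$-groups. Theorem A below covers all TIN-groups with (LF), and it has the following consequence.

\medskip
\noindent\textbf{Corollary A} \emph{Let $G$ be a TIN-group which is either soluble-by-finite, or residually finite with (LF). Then $G''$ is a periodic FC-group.}

\medskip
Our starting point is the theorem of Dardano and Rinauro \cite{DR} that inertial automorphisms of an \emph{abelian} group commute modulo finitary ones. In return we get information on automorphisms of non-abelian groups. For any group $G$, let $\G$ be the group of those automorphisms which take every subgroup to a commensurable one.

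\medskip
\noindent{\bf Fact} \emph{The subgroup $[G,\G]$ is a TIN-group.}

\medskip
\noindent Indeed, $\G$ is normal in $Aut(G)$, so it contains the inner automorphism induced by $x^{-1}x^\gamma$ for all $x\in G$ and $\gamma\in\G$. Thus we have a counterpart of Cooper's theorem \cite{C} that automorphisms fixing all subgroups are central.

\medskip
\noindent\textbf{Corollary B} \emph{If $G$ is any soluble-by-finite group, then $[G,\G]$ is FC-by-metabelian.}

\medskip
In general one more ingredient is needed. We call an \emph{atom} a perfect locally finite group which is not FC, while all its proper subgroups are FC. By \cite{B} and \cite{KP}, an atom is a $p$-group for some prime $p$. The existence of atoms is the subject of Problem 5.1(b) of \cite{K}, and nothing below depends on the answer. We say that two atoms are \emph{unrelated} if no non-trivial quotient of one is isomorphic to a quotient of the other. A group is the \emph{central product} of a family of subgroups if they generate it and any two of them commute elementwise.

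\bigskip
\noindent\textbf{Theorem B} \emph{A perfect group with (LF) is TIN if and only if it is the central product of a perfect FC-group and of a (possibly empty) family of pairwise unrelated atoms.}

\bigskip
The metabelian quotient in Corollary A cannot be made abelian, and it cannot be made finite even for $p$-groups.

\bigskip
\noindent\textbf{Proposition A} \emph{1) There is a soluble TIN-group $G$ such that $G'$ is not FC.\\
2) For each prime $p$ there is a residually finite metabelian $p$-group which is TIN and is not FC-by-finite.}

\bigskip
Our main result is the following.

\bigskip
\noindent\textbf{Theorem A} {\it Let $G$ be a TIN-group with (LF). Then $G''$ is the central product of normal subgroups $C$ and $Q_i$ of $G$, where $i$ ranges over a possibly empty set $I$, such that:

i)\ $C$ is a periodic FC-group,

ii)\ the $Q_i$ are pairwise unrelated atoms.

\noindent Conversely, every central product of this kind is a locally finite TIN-group.}

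\bigskip\noindent
Condition (LF) cannot be weakened, since it holds whenever $G''$ is locally finite. It is automatic for the strongly inertial groups of \cite{DGMT}, which are locally centre-by-finite. Note also that atoms are TIN by the converse part. Hence all TIN-groups with (LF) are FC-by-metabelian if and only if there are no atoms.

\section{Preliminaries and Terminology}

We refer to \cite{Rob} for standard facts, such as the lemmas of Dietzmann and Gr\"un and Schur's theorem on centre-by-finite groups. We write $[x,y]=x^{-1}x^y$, and $H^E$ for the subgroup generated by the $E$-conjugates of a subgroup $H$. Both (TIN) and (LF) are inherited by sections.

An element $g$ \emph{almost centralizes} a subgroup $H$ if $|H:C_H(g)|<\infty$, that is, if there are only finitely many commutators $[h,g]$ with $h\in H$. These elements form a subgroup $C^*_G(H)$, which is normal in $G$ if $H$ is. The FC-centre of $G$ is $FC(G):=C^*_G(G)$. An abelian-by-finite group $X$ has a characteristic abelian subgroup of finite index, namely $Z(FC(X))$.

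We quote five results.

\medskip\noindent
(Q1) (\cite{DR}, Theorem B) \emph{If a group $E$ acts on an abelian group $A$, and each subgroup of $A$ is commensurable with its images, then each element of $E'$ acts trivially on a subgroup of finite index of $A$.}

\smallskip\noindent
(Q2) (\cite{BKS}) \emph{A simple locally finite TIN-group is finite.}

\smallskip\noindent
(Q3) (\cite{B}, \cite{KP}) \emph{Every atom is a $p$-group for some prime $p$.}

\smallskip\noindent
(Q4) (\cite{Gl}) \emph{Let $L$ be a finite group without non-trivial normal subgroups of odd order. Then the group of automorphisms of $L$ centralizing a given Sylow $2$-subgroup has a normal $2$-complement.} Hence it is soluble, by the Feit--Thompson theorem.

\smallskip\noindent
(Q5) (\cite{T}) \emph{Let $L$ be a finite soluble group and $g$ an automorphism of prime order not dividing $|L|$. Then the Fitting height of $L$ exceeds that of $C_L(g)$ by at most $2$.}

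\medskip
We call a group \emph{FC-perfect} if it has no non-trivial FC quotient. Equivalently, it is perfect and has no proper subgroup of finite index. Directly from the definition, \emph{FC-perfect subgroups of a TIN-group are normal.}

Let $Q$ be an atom. It is countable, as each non-FC group has a countable non-FC subgroup. By (Q3) it is FC-perfect. Also, $Q$ \emph{is generated by its proper normal subgroups}. For if $\la a\ra^Q=Q=Q'$, then $\la a\ra^F$ is perfect for some finite subgroup $F$ containing $a$, whence $a=1$. Finally, \emph{if $Q_0<Q$ and $q\in Q$, then $\la Q_0,q\ra<Q$}. Otherwise $Q$ would have a maximal subgroup, which is normal of prime index by local nilpotency.

\begin{Lemma}\label{abelian} Let $H\le G$ and let $g\in G$ almost centralize all abelian subgroups of $H$.\\
1) If $H$ is FC, then $g$ almost centralizes $H$.\\
2) If $H$ is the central product of perfect subgroups $Q_i$ normalized by $g$, then $g$ centralizes all but finitely many $Q_i$.
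\end{Lemma}

\pf (1) Each finite subset of $H$ has a centralizer of finite index in $H$. So if $|H:C_H(g)|$ is infinite, we can choose recursively infinitely many commuting elements of $H$ in distinct cosets of $C_H(g)$, against the hypothesis.

(2) If $[Q_i,g]\le Z(Q_i)$, then $x\mapsto[x,g]$ is a homomorphism from $Q_i$ to an abelian group, so it is trivial. Thus whenever $g$ does not centralize $Q_i$ we may pick $x_i\in Q_i$ with $[x_i,g]\in Q_i\setminus Z(Q_i)$. These commutators are distinct and the $x_i$ commute, so there are finitely many of them.\qed

The next lemma is an abstract form of the argument of separating supports in finitary permutation groups (see P.~M.~Neumann \cite{N}).

\begin{Lemma}\label{separation} Let $a,b$ belong to a normal FC-subgroup $K$ of a group $G$, and let $Q\le G$. Then $[a^q,b]\in C^*_G(Q)$ for some $q\in Q$. In particular, if $Q$ is normal, then $[a,b]\in QC^*_G(Q)$.
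\end{Lemma}

\pf The sets $S:=\{[a,k]\ |\ k\in K\}$ and $S_1:=\{[k,b]\ |\ k\in K\}$ are finite, and
$$[a^q,b]=[a,b^{q^{-1}}]^q\in S^q\cap S_1\quad\mbox{for all } q\in Q.$$
Let $S_0:=S\setminus C^*_G(Q)$. The elements $q\in Q$ with $S_0^q\cap S_1\ne\emptyset$ form finitely many cosets of the subgroups $C_Q(s)$, $s\in S_0$, and these subgroups have infinite index in $Q$. By B.~H.~Neumann's covering lemma, some $q\in Q$ lies in none of those cosets. For this $q$ we have $[a^q,b]\in(S\setminus S_0)^q\subseteq C^*_G(Q)$.\qed

In the following lemma, and again in Section 3, we test inertness on a subgroup generated by normal subgroups of the terms of a chain of finite groups. Subgroups of this shape are familiar from Belyaev's work \cite{B2}.

\begin{Lemma}\label{centre} Let $Q\le G$ be the union of a chain $Q_1\le Q_2\le\dots$ of finite nilpotent subgroups normalized by $g\in G$. If $g$ almost centralizes all metabelian subgroups of $Q$ and $K:=[Q,g]\ne1$, then $Z(K)\ne1$.
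\end{Lemma}

\pf Let $K_n:=[Q_n,g]$, so that $K=\bigcup_nK_n$. We may assume that all $K_n$ are non-abelian. The subgroup $Y_n:=Z_2(K_n)$ is normal in $Q_n\la g\ra$. If $g$ centralized it, so would $K_n$, which is impossible as $K_n$ is nilpotent and non-abelian.

Let $H$ be generated by all $Y_n$, and $A$ by all $Z(K_n)$. Then $A$ is abelian. Since $[Y_m,Y_n]\le Z(K_n)$ for $m\le n$, the subgroup $A$ is normal in $H$ and $H/A$ is abelian. So there are only finitely many commutators $[h,g]$ with $h\in H$. Each $Y_n$ contains a non-trivial one. Hence some $z\ne1$ lies in infinitely many $Y_n$, and therefore in $Z_2(K)$.\qed

\section{Totally inert \emph{periodic} groups}

We call a locally finite TIN-group \emph{tight} if each of its sections $X$ with $X'\le FC(X)$ is an FC-group. Sections of tight groups are tight. In Section 4 we shall see that the group $G''$ of Theorem A is tight. The aim of this section is the following result.

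\begin{Prop}\label{periodic} A tight group containing no atom is an FC-group.
\end{Prop}

We need two closure properties.

\begin{Lemma}\label{extension} Let $G$ be a tight group.\\
1) Every element of $G$ almost centralizes every FC-subgroup.\\
2) If $N$ is a normal subgroup and both $N$ and $G/N$ are FC, then $G$ is FC.
\end{Lemma}

\pf (1) Let $g\in G$. By Lemma \ref{abelian} it suffices to consider an abelian subgroup $H$. As $g$ has finite order, $A:=\bigcap_iH^{g^i}$ has finite index in $H$. The group $X:=A\la g\ra$ satisfies $X'\le A\le FC(X)$. So it is FC, and $g$ almost centralizes $A$.

(2) Let $F:=FC(G)$ and $a,b\in G$. The normal subgroup $\la a,b\ra^GN$ is finite modulo $N$, so it is FC by (1). The subgroup $Q:=C_G(aN)$ has finite index, so $C^*_G(Q)=F$. By Lemma \ref{separation} there is $n\in N$ such that $an$ commutes with $b$ modulo $F$, that is,
$$b^a\equiv b^{n^{-1}}\pmod F.$$
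By (1), $b$ has finitely many $N$-conjugates. As $a$ is arbitrary, $G/F$ is an FC-group. We may therefore repeat the argument with $F$ in place of $N$. Now it gives $b^a\equiv b$ modulo $F$. Hence $G'\le F$, and $G$ is FC because it is tight.\qed

\begin{Lemma}\label{join} Let $G$ be a tight group generated by normal FC-subgroups. Then $G$ is FC or contains an atom.
\end{Lemma}

\pf By Lemma \ref{extension}, a product of two normal FC-subgroups is FC. So each finite subset of $G$ lies in a normal FC-subgroup, and the hypotheses pass to sections.

\step \emph{If $G$ is residually finite, then it is FC.} Let $F:=FC(G)$. By Lemma \ref{separation}, $G'\le QF$ for each normal subgroup $Q$ of finite index. Thus $G'$ lies in the closure $\bar F$ of $F$ in the profinite topology. For each $g\in G$, finitely many cosets of $C_G(g)$ cover $F$, by Lemma \ref{extension}.(1). They are closed, so they cover $\bar F$. Hence $\bar F$ is FC, and so is $G$ by Lemma \ref{extension}.(2).

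\step \emph{Each subgroup $H$ has an FC-perfect normal subgroup $H^\circ$ such that $H/H^\circ$ is FC.} Let $H^\circ$ be the intersection of all normal subgroups of $H$ with FC quotient. The central quotient of a residually FC group is residually finite. So $H/H^\circ$ is FC, by the previous step and Lemma \ref{extension}. Then $H/H^{\circ\circ}$ is FC by the same lemma, whence $H^{\circ\circ}=H^\circ$. Clearly $H^\circ$ contains all FC-perfect subgroups of $H$.

\step \emph{If $R\le Q$ are FC-perfect subgroups, then $Q=R\,C_Q(R)^\circ$.} The subgroup $R$ is normal and $C^*_Q(R)=C_Q(R)$. So Lemma \ref{separation} gives $Q=Q'=R\,C_Q(R)$. The quotient $Q/R\,C_Q(R)^\circ$ is then FC, hence trivial.

\step \emph{If $G$ is not FC, then it contains an atom.} Let $P:=G^\circ\ne1$, choose $g\in P\setminus Z(P)$, and put $R:=C_P(g)^\circ$ and $Q:=C_P(R)^\circ$. Then $P=RQ$, so $Q\ne1$. An FC-perfect subgroup of $Q$ centralized by $g$ lies in the abelian group $R\cap Q$, so it is trivial.

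Suppose $Q$ has no minimal non-trivial FC-perfect subgroup. By the previous step, each non-trivial FC-perfect subgroup of $Q$ is then the central product of two non-trivial FC-perfect subgroups. By iteration we find infinitely many non-trivial FC-perfect subgroups of $Q$ which commute pairwise. They are normal in $G$ and none is centralized by $g$. This contradicts Lemmas \ref{abelian}.(2) and \ref{extension}.(1).

So there is a minimal non-trivial FC-perfect subgroup. Each of its proper subgroups $H$ has $H^\circ=1$ and is therefore FC. Thus it is an atom.\qed

\noindent\textbf{Proof of Proposition \ref{periodic}.} Let $G$ be a counterexample. We may assume that $G$ is countable.

\step \emph{We may assume that $G\ne1$ has no non-trivial normal FC-subgroup.} The join $N$ of all normal FC-subgroups is FC by Lemma \ref{join}. So $G/N\ne1$, and $G/N$ has no non-trivial normal FC-subgroup by Lemma \ref{extension}. Suppose $G/N$ contains an atom $Q/N$. The preimages of its proper normal subgroups are FC and generate $Q$. Then $Q$ is FC by Lemma \ref{join}, which is absurd. So we may replace $G$ by $G/N$.

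\step \emph{The proposition holds for $p$-groups.} Suppose $G$ is a $p$-group and let $1\ne g\in G$. Then $[G,g]\ne1$, as $Z(G)=1$. By Lemma \ref{extension}, metabelian subgroups are FC and $g$ almost centralizes them. By Lemma \ref{centre}, the centre of $[G,g]$ is a non-trivial abelian normal subgroup of $G$, a contradiction.

\medskip
We return to the general case. We now know that \emph{all $p$-subgroups of $G$ are FC}, so they are almost centralized by all elements. Write $G$ as the union of a chain of finite subgroups $G_1\le G_2\le\dots$ and choose $g\in G_1$ of prime order $r$. If $G$ is not locally soluble, we arrange that $g$ lies in a perfect subgroup $S$ of $G_1$.

Let $K_n:=\la g\ra^{G_n}$. As $\la g\ra^G$ is not abelian, we may assume that no $K_n$ is abelian. Then $g$ does not centralize $K_n$. Choose $M_n\le K_n$ minimal subject to being normal in $G_n$ and not centralized by $g$. Each normal subgroup of $G_n$ properly contained in $M_n$ is centralized by $g$, hence by $K_n$, and so lies in $Z(M_n)$.

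If $M_n'<M_n$, it follows that $M_n$ is nilpotent of class at most $2$, and by minimality it is a $p_n$-group for some prime $p_n$. If $M_n$ is perfect, then $M_n/Z(M_n)$ is a non-abelian chief factor of $G_n$. In this case $M_n$ is a central product of quasisimple groups, its \emph{components}. After passing to a subsequence we are in one of three cases, and we show that each is impossible.

\medskip\noindent I. \emph{All $M_n$ are $p$-groups for the same $p$.} Each $M_n$ normalizes the later ones, so together they generate a $p$-group $H$. There are finitely many commutators $[h,g]$ with $h\in H$, and each $M_n$ contains a non-trivial one. So some $z\ne1$ lies in infinitely many $M_n$. Then $\la z\ra^G=\bigcup_n\la z\ra^{G_n}$ has class at most $2$, and its centre is a non-trivial abelian normal subgroup, a contradiction.

\medskip\noindent II. \emph{Each $M_n$ is a $p_n$-group and $r<p_1<p_2<\dots$.} As $C_G(g)$ is inert, the subgroup $C_G(K_m)=\bigcap_{x\in G_m}C_G(g)^x$ has finite index in $C_G(g)$. So it contains all $p$-subgroups of $C_G(g)$ once $p$ exceeds this index. After passing to a subsequence, we may assume that $K_{n-1}$ centralizes $C_{M_n}(g)$ for all $n>1$.

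The group $H_n:=M_1\cdots M_n$ is a soluble $r'$-group normalized by $g$. Each of its elements has a unique expression $x_1\cdots x_n$ with $x_i\in M_i$. Hence
$$C_{H_n}(g)=C_{M_1}(g)\times\dots\times C_{M_n}(g),$$
which is nilpotent. By (Q5), $H_n$ has Fitting height at most $3$. Taking unions of the terms of the lower nilpotent series of the $H_n$, we get a normal series of length $3$ of $H:=\bigcup_nH_n$ with locally nilpotent factors. These factors have finite Sylow subgroups, so they are FC.

By Lemma \ref{extension}, $H$ is FC and $g$ almost centralizes it. But each $M_n$ contains a non-trivial commutator $[h,g]$ with $h\in M_n$, and these have pairwise coprime orders, a contradiction.

\medskip\noindent III. \emph{All $M_n$ are perfect.} Now $G$ is not locally soluble, so $g\in S$. Let $U$ be the union of an ascending chain of Sylow $2$-subgroups of the $G_n$. Then $U\cap M_n$ is a Sylow $2$-subgroup of $M_n$. If $S$ centralized it, then $S$ would act trivially on $M_n/Z(M_n)$ by (Q4), hence on the perfect group $M_n$. This is false. So each $M_n$ contains a non-trivial commutator $[u,s]$ with $u\in U$ and $s\in S$.

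There are only finitely many such commutators. Thus we may assume that some $z\ne1$ lies in all $M_n$. For large $n$ the group $\la z\ra^{G_n}$ is non-abelian, so it equals $M_n$. We may therefore assume that the $M_n$ form a chain. Its union $M$ is normal in $G$.

Let $B\ne1$ be a finite perfect subgroup of $M$. For large $n$, the subgroup $B^{M_n}$ is the product of those components of $M_n$ which $B$ does not centralize. Let $\rho_n(B)$ be their number. If $J$ is one of them, then by (Q4) the group $B$ does not centralize the image of $U\cap J$ in $J/Z(J)$. Computing in the direct product $M_n/Z(M_n)$, we get
$$2^{\rho_n(B)}\le|U:C_U(B)|<\infty.$$
Choose $B$ so that $\rho:=\liminf_n\rho_n(B)$ is as small as possible. Put $L_n:=B^{M_n}$ for large $n$, and $L:=\bigcup_nL_n=B^M$.

Let $y\in L\setminus Z(L)$. Then $y\in L_n\setminus Z(L_n)$ for some $n$, so $\la y\ra^L$ contains a component $B_1$ of $L_n$. For $k\ge n$, the subgroup $B_1^{M_k}=B_1^{L_k}$ is a product of components of $L_k$. Now $\rho_k(B_1)\ge\rho$ for all large $k$, while $\rho_k(B)=\rho$ for infinitely many $k$. Hence $L_k=B_1^{L_k}\le\la y\ra^L$ for infinitely many $k$, and $\la y\ra^L=L$.

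Thus $L/Z(L)$ is simple, and it is finite by (Q2). As $L$ is perfect, it is finite by Schur's theorem. So $FC(M)$ contains $L$ and is a non-trivial normal FC-subgroup of $G$, the final contradiction.\qed

\section{Totally inert \emph{non-periodic} groups}

In this section $G$ may have elements of infinite order. We show how (Q1) reduces the study of $G''$ to the previous section.

\begin{Prop}\label{general} Let $G$ be a TIN-group with (LF), and let $T$ be its largest periodic normal subgroup. Then:\\
1) $G$ is locally (abelian-by-finite), $G'$ is locally (centre-by-finite), and $G''\le T$;\\
2) every element of $G'$ almost centralizes every FC-subgroup of $T$;\\
3) $G''$ is tight.
\end{Prop}

\noindent Part (1) is close to Robinson's result on finitely generated groups in \cite{R}. We include the short argument.

\medskip
\pf We divide the proof into steps.

\step \emph{(1) holds.} Let $x$ have infinite order. For each $g\in G$ there are non-zero integers $m,n$ with $(x^m)^g=x^n$, and $\e_x(g):=n/m$ defines a homomorphism $G\to\Q^*$. Suppose $\e_x(g)\ne\pm1$. Then $g$ has infinite order, so $(g^k)^x=g^l$ for some non-zero $k,l$. Applying $\e_x$ we get $k=l$. Thus $g^k$ centralizes $x$ and $\e_x(g)^k=1$, which is absurd. So $\e_x$ takes only the values $\pm1$.

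Let $E\le G$ be finitely generated. By the above, each element of $E$ has a non-zero power generating a normal subgroup of $E$. Hence $E/FC(E)$ is periodic, and finite by (LF). Then $FC(E)$ is finitely generated, so $E$ is abelian-by-finite.

If $x,y$ have infinite order, we may now replace them by powers and assume that $\la x,y\ra$ is free abelian. If it is cyclic, then $\e_x=\e_y$. Otherwise, conjugating a suitable power of $xy$ shows that $\e_x=\e_{xy}=\e_y$. So all the $\e_x$ have the same kernel, which contains $G'$. It follows that finitely generated subgroups of $G'$ are centre-by-finite. By Schur's theorem $G''$ is locally finite.

Note that, if $E$ is finitely generated, each finite subset $Y$ of $T$ lies in a finite $E$-invariant subgroup of $T$, namely $T\cap\la E,Y\ra$.

\step \emph{If $H\le T$ and $E\le G$ is finitely generated, then $|H^E:H|<\infty$.} Take a finite generating set of $E$ closed under inversion. As $H$ is inert, there is a finite $E$-invariant subgroup $X\le T$ such that $H^s\subseteq HX$ for all generators $s$. Then the set $HX$ is $E$-invariant, that is, $H^eX=HX$ for all $e\in E$. So it is stable under left multiplication by each $H^e$, and $H^E\subseteq HX$.

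\step \emph{(2) holds.} Let $g\in E'$, where $E$ is finitely generated. By Lemma \ref{abelian} it suffices to consider an abelian subgroup $H\le T$. By the previous step, $H^E$ has a characteristic abelian subgroup of finite index. By (Q1), $g$ almost centralizes that subgroup, hence also $H$.

\step \emph{If $H\le T$ and $H'\le FC(H)$, then each $g\in G''$ almost centralizes $H$.} Choose a finitely generated $E$ with $g\in E''$. By (1), $D:=E'$ is finitely generated too. Put $Y:=H^EE$ and $N:=FC(H^E)$. Since $H$ has finite index in $H^E$, we have $H'\le N$. So $H^E/N$ has a characteristic abelian subgroup $A/N$ of finite index. By (Q1), $D$ centralizes a subgroup $A_0/N$ of finite index of $A/N$.

By (2), $C_N(D)$ has finite index in $N$. Each element of $N$ has finitely many conjugates in $Y$. So by Dietzmann's lemma $N=C_N(D)F$ for some finite normal subgroup $F$ of $Y$. Therefore
$$[A_0,D,D]\le[N,D]\le F.$$
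The Three Subgroup Lemma gives $[A_0,D']\le F$. Thus $g\in D'$ almost centralizes $A_0$, which has finite index in $H^E$.

\step \emph{(3) holds.} Let $X=H/K$ be a section of $G''$ with $X'\le FC(X)$, and let $g\in H$. Choose a finitely generated $E$ with $g\in E''$ and put $Y:=H^EE$. As $|H^E:H|$ is finite, $Y\subseteq HE_1$ for some finitely generated subgroup $E_1$. Since $H$ normalizes $K$, we get $K^Y\le K^{E_1}$. So $|K^Y:K|$ is finite.

The image $\bar H$ of $H$ in $\bar Y:=Y/K^Y$ is therefore the quotient of $X$ by a finite normal subgroup. It lies in a periodic normal subgroup of $\bar Y$, and $\bar g\in\bar Y''$. By the previous step applied to $\bar Y$, the element $\bar g$ has finitely many conjugates in $\bar H$. Hence $gK$ has finitely many conjugates in $X$.\qed

\section{Proofs of the main results}

We need one more lemma, on the action of $G$ on an atom.

\begin{Lemma}\label{inner} Let $Q$ be an atom contained in a TIN-group $G$ with (LF). Then $Q$ is normal in $G$ and $G''\le QC_G(Q)$.
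\end{Lemma}

\pf Being FC-perfect, $Q$ is normal and lies in $G''$. So it is tight by Proposition \ref{general}.

We claim that $[Q,a]<Q$ for each $a\in G'$. Use bars in $G/Z(Q)$. The group $\bar Q$ is the union of a chain of finite $\bar a$-invariant $p$-subgroups. Its metabelian subgroups are proper, hence FC. So $\bar a$ almost centralizes them, by Proposition \ref{general}.(2). If $[Q,a]=Q$, then Lemma \ref{centre} gives $Z(\bar Q)\ne1$, against Gr\"un's lemma.

Now let $a,b\in G'$, $E:=\la a,b\ra$ and $L:=[Q,a][Q,b]$. Then $L$ is the product of two normal FC-subgroups of $Q$, so it is FC by Lemma \ref{extension}. Moreover $E$ normalizes $L$ and centralizes $Q/L$. Hence $LE$ is normal in $QE$. Each element of $LE\le G'$ almost centralizes both $L$ and $E$, by parts (2) and (1) of Proposition \ref{general}. So $LE$ is an FC-group. Lemma \ref{separation}, applied in $QE$, gives $[a,b]\in QC^*_G(Q)=QC_G(Q)$.\qed

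\noindent\textbf{Proof of Theorem A.} Let $\{Q_i\ |\ i\in I\}$ be the set of all atoms contained in $G$, and let $M\le G''$ be their product.

Let $i\ne j$. By Lemma \ref{inner}, conjugation maps $Q_i$ into $Inn(Q_j)$. The image is FC-perfect, so it is trivial or the whole of $Inn(Q_j)$. In the latter case $Q_j=[Q_j,Q_i]$ would be a proper non-FC subgroup of $Q_i$. So $[Q_i,Q_j]=1$.

Each $g\in G''$ induces an inner automorphism on every $Q_i$. By Lemma \ref{abelian}.(2) and Proposition \ref{general}.(2), it centralizes all but finitely many of them. Hence $G''=MC$, where $C:=C_{G''}(M)$ is normal in $G$. An atom in $C$ would lie in $Z(M)$, so there is none. By Propositions \ref{periodic} and \ref{general}, $C$ is a periodic FC-group.

Suppose $Q_i/N_i\iso Q_j/N_j\ne1$ with $i\ne j$. Passing to the central quotients of these groups, we may assume $Z(Q_i)\le N_i$ and $Z(Q_j)\le N_j$. Then $Q_iQ_j/N_iN_j\iso Q_i/N_i\times Q_j/N_j$. The diagonal subgroup of this TIN-group is FC-perfect and not normal, a contradiction. So the $Q_i$ are pairwise unrelated.

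\medskip
\emph{Conversely}, let $G$ be the central product of $C$ and the $Q_i$ as in the statement. It is clearly locally finite. Let $H\le G$. The elements $g$ such that $H^g$ is commensurable with $H$ form a subgroup. It contains $C$, since $C\le FC(G)$. We fix $i$ and show that it contains $Q:=Q_i$. Let $\pi:G\to Inn(Q)$ be given by conjugation.

If $\pi(H)\ne Inn(Q)$, then $H\le Q_0C_G(Q)$ for some $Q_0<Q$. For each $q\in Q$ the subgroup $\la Q_0,q\ra$ is proper in $Q$, hence FC. So $q$ almost centralizes $Q_0$, and therefore $H$.

Suppose $\pi(H)=Inn(Q)$. We show that $Q\le H$. Let $R$ be either $C$ or some $Q_j$ with $j\ne i$. The group $H/C_H(R)$ embeds in $Inn(R)$, so it is FC or isomorphic to $Inn(Q_j)$. Now $Inn(Q)/\pi(C_H(R))$ is a quotient both of this group and of $Q$, so it is trivial. By induction, the centralizer in $H$ of any finitely many factors other than $Q$ maps onto $Inn(Q)$.

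Given $u,v\in Q$, choose $h\in H$ with $\pi(h)=\pi(u)$. It lies in the product of $Q$ and finitely many other factors. Choose $k\in H$ centralizing those other factors, with $\pi(k)=\pi(v)$. Then $[u,v]=[h,k]\in H$. Thus $Q=Q'\le H$.\qed

\noindent\textbf{Proof of Theorem B.} If $G$ is perfect and TIN, then $G=G''=CM$ as above, and so $G=G'=C'M$. Since $C=C'(C\cap M)$ and $C\cap M$ is central, $C'$ is perfect. The converse follows from Theorem A, as perfect FC-groups are periodic.\qed

\noindent\textbf{Proof of Corollaries A and B.} A group which is soluble-by-finite or residually finite has no non-trivial FC-perfect subgroup, hence no atom. So Corollary A follows from Theorem A. Corollary B follows by the Fact in Section 1.\qed

\noindent\textbf{Proof of Proposition A.} Write $D:=\Z[1/p]/\Z$.

\medskip\noindent(1) This example is minimax, so it falls under the classification in \cite{R}, and we claim no novelty for it. Fix a $p$-adic integer $\alpha\notin\Q$. Let $\Lambda$ be the Pontryagin group of all $(x,y)\in\Z[1/p]^2$ such that $y-\alpha x$ is a $p$-adic integer. The map $(x,y)\mapsto x+\Z$ induces an isomorphism $\Lambda/\Z^2\iso D$. If $U\le\Lambda$ is not finitely generated, then its elements have first coordinates with unbounded denominators. As $\alpha\notin\Q$, the group $U$ then has rank $2$, and it contains some $(0,m)$ with $m\ne0$.

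Let $N$ be the set $\Lambda\times D$ with the product
$$(u,d)(v,e)=(u+v,\ d+e+\det(u,v)).$$
Then $(u,d)^k=(ku,kd)$ and $[(u,d),(v,e)]=(0,2\det(u,v))$. Let $G:=N\rtimes\la t\ra$, where $t$ is the automorphism $(u,d)\mapsto(-u,d)$. The subgroup $G'$ contains $(2u,0)$ for all $u\in\Lambda$, so it is not FC.

To see that $G$ is TIN it suffices to consider $H\le N$. If $D\le H$, then $H$ is normal. Otherwise $H\cap D$ is finite, and so is $H'$. By the above, the image of $H$ in $\Lambda$ is finitely generated, hence so is $H$. Given $g\in G$, there is then $k>0$ such that $g$ centralizes or inverts all $k$-th powers of elements of $H$. These powers generate a subgroup of finite index of $H$. So $H$ is inert.

\medskip\noindent(2) Let $P$ be the group of functions $\Z\to D$ whose period is a power of $p$. Let $\tau$ act on $P$ by $(f\tau)(y)=f(y+1)$. For $i\ge0$ let $e_i$ be the characteristic function of $p^i\Z$. For $i\ge1$ put $c_i:=p^{-i}e_i\in P$, an element of order $p^i$. The $c_i$ generate their direct sum $B$. If $u\in B$, then $u(y)$ depends only on the $p$-adic valuation of $y$.

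\step \emph{Let $U\le B$ be such that $p^sU$ is infinite for all $s$, and let $b\in B$. Then there are $u_1,\dots,u_r\in U$ and integer polynomials $F_1,\dots,F_r$ such that}
$$(*)\hskip1cm b(\tau^k-1)=\sum_l u_l(\tau^k-1)F_l(\tau^k)\quad\mbox{\emph{for all }}k\ge0.$$

Let $V$ be the quotient of $P$ by the constant functions, and put $\sigma:=\tau-1$. The functions of period $p^n$ in $P[p]$ form a module isomorphic to $\F_p[\sigma]/(\sigma^{p^n})$, generated by $p^{-1}e_n$. The constants form a divisible group, so $V[p]$ is the image of $P[p]$. Thus the submodules of $V[p]$ form a chain, the proper ones are finite, and $p^{-1}e_n$ generates the one of dimension $p^n-1$.

For $u\in B$ and $m\ge0$ put $u^{(m)}(y):=u(p^my)$. This function is constant for large $m$. So $\theta(u):=(u^{(m)})_m$ defines a homomorphism from $B$ to $W:=\bigoplus_{m\ge0}V$.

Let $U_1$ be an infinite subgroup of $B[p]$. It contains elements $u=\sum_{i\le n}\lambda_ip^{-1}e_i$, with $\lambda_n\ne0$ in $\F_p$, for arbitrarily large $n$. For $m\le n$, the function $u^{(m)}$ generates the submodule of $V[p]$ of dimension $p^{n-m}-1$. So for $m<n$ the coordinates of $\theta(u)\sigma^{p^{n-m-1}}$ beyond the $m$-th vanish, while the $m$-th generates a submodule of dimension $p^{n-m}-p^{n-m-1}-1$. Letting $n$ grow, we see by induction on $m$ that the module generated by $\theta(U_1)$ contains the $m$-th summand of $W[p]$. So it equals $W[p]$.

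Let $W_0$ be the $\Z[\tau]$-module generated by $\theta(U)$. As $B$ is reduced, $(p^sU)[p]$ is infinite for all $s$. Hence $W[p]\le p^sW_0$ for all $s$. By induction on the order of an element, this gives $W_0=W$. So we may write $\theta(b)=\sum_l\theta(u_l)F_l(\tau)$ with $u_l\in U$. It follows that
$$(**)\hskip1cm b^{(m)}(\tau-1)=\sum_lu_l^{(m)}(\tau-1)F_l(\tau)\quad\mbox{in $P$, for all }m.$$
Now $(*)$ is trivial for $k=0$. Let $k>0$, let $p^m$ be its $p$-part, and let $y\in\Z$. If $p^m\nmid y$, then each $u\in B$ is constant on $y+k\Z$, and both sides of $(*)$ vanish at $y$. If $p^m\mid y$, then $y\equiv ky'$ for some $y'$, modulo a common $p$-power period of $b$ and the $u_l$. For each of these functions $u$ we have $u(y+nk)=u^{(m)}(y'+n)$ for all $n$. So $(*)$ at $y$ is $(**)$ at $y'$.

\step \emph{The group.} For $j\ge1$ let $A_j$ be the finite group of all $f\in P$ of period $p^j$ with $p^jf=0$. Let $x_j$ have order $p^j$ and act on $A_j$ as $\tau$. In the cartesian product of the groups $A_j\rtimes\la x_j\ra$ consider the elements
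$$y_i:=(1,\dots,1,x_i,c_i,c_i,\dots),$$
with $x_i$ in position $i$. Let $G$ be generated by $A:=\bigoplus_jA_j$ and all $y_i$. The element $y_i$ has order $p^i$, and the $y_i$ commute modulo $A$. So $G$ is a residually finite metabelian $p$-group.

Each $x\in G$ is congruent modulo $A$ to a finite product $\prod_jy_j^{k_j}$ with $0\le k_j<p^j$. Almost all components of $x$ are equal to $c(x):=\sum_jk_jc_j$, and $c:G\to B$ is an epimorphism with kernel $A$. Suppose that the components of $h\in G$ beyond position $J$ equal $c(h)$, and that the first $J$ components of $x$ are trivial. Then
$$(***)\hskip1cm [h,x]=\big(c(h)(\tau^{k_j}-1)\big)_j\in A,$$
and $x$ acts on $A_j$ as $\tau^{k_j}$.

If $c(h)\ne0$, then $c(h)$ is not constant, as it vanishes at $1$. So $[h,y_j]$ is a non-trivial element of $A_j$ for all large $j$. Therefore $FC(G)=A$. This subgroup has infinite index, so $G$ is not FC-by-finite.

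\step \emph{$G$ is TIN.} Let $K\le G$. Since $A=FC(G)$ and each $y_i$ has finite order, it suffices to find, for each $i$, a subgroup $K_0$ of finite index of $K$ with $K_0^{y_i}\le K$. Put $U:=c(K)$.

Suppose $U$ has finite image in $B/p^iB$. Let $K_0$ consist of those $x\in K$ with $c(x)\in p^iB$ whose first $i$ components are trivial. As $c_i$ has period $p^i$, the element $y_i$ centralizes $K_0$ by $(***)$.

Otherwise $p^sU$ is infinite for all $s$, because $B[p^s]$ has finite image in $B/p^iB$. Apply $(*)$ with $b=c_i$ and choose $h_l\in K$ with $c(h_l)=u_l$. Take $J\ge i$ such that the components of each $h_l$ beyond position $J$ equal $u_l$. Let $K_0$ consist of those $x\in K$ whose first $J$ components are trivial. By $(*)$ and $(***)$, for each $x\in K_0$ we have
$$[y_i,x]=\prod_l\,[h_l,x]^{F_l(x)}\in K.$$
Hence $K_0^{y_i}\le K$.\qed

We do not know whether $G'$ may replace $G''$ in Theorem A when $G$ is periodic.

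\end{document}
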